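\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathcal{F}}

\begin{document}

\title{A bounded exchangeable pair identity with application to the multivariate Central Limit Theorem in Wasserstein distances}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Bonis's theorem on the optimal rate in the multivariate Central Limit Theorem for Wasserstein distances of order $p \geq 2$. The moment assumptions are unchanged and the dependence on the dimension is at least as good. Earlier proofs expand a Gaussian likelihood ratio in Hermite polynomials. We use instead Bayes' formula for a random sign, which expresses the score function of a smoothed sum through one hyperbolic tangent per summand. As this function is bounded, the proof needs no truncation, series expansion, hypercontractivity or approximation argument.
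\end{abstract}

\section{Introduction}

Let $X_1,\dots,X_n$ be independent and identically distributed random vectors of $\RR^d$, centered and with identity covariance matrix, and let $\nu_n$ be the law of $n^{-1/2}\sum_{i=1}^n X_i$. We are interested in the speed at which $\nu_n$ approaches the standard Gaussian measure $\gamma$ in the Wasserstein distance
\[
W_p(\nu,\gamma) = \inf \EE[\|S-Z\|^p]^{1/p},
\]
where $\|\cdot\|$ is the Euclidean norm and the infimum runs over all couplings of $S \sim \nu$ and $Z \sim \gamma$.

For $d=1$, the optimal rate $n^{-1/2}$ holds under a moment of order $p+2$, by the work of Rio \cite{Rio} for $p \leq 2$ and of Bobkov \cite{Bobkov} for $p>2$. In higher dimension and for $\|X_1\| \leq \beta$, Zhai \cite{Zhai} and Eldan, Mikulincer and Zhai \cite{EMZ} bounded $W_2(\nu_n,\gamma)$ by $\beta\sqrt{d/n}$ up to logarithmic factors. Bonis removed both the logarithm and the boundedness assumption. With $M = \EE[X_1X_1^T\|X_1\|^2]$, Theorem~1 of \cite{Bonis} states that
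\begin{equation}
\label{eq:B2}
W_2(\nu_n,\gamma) \leq \frac{C d^{1/4}\|M\|_{HS}^{1/2}}{\sqrt n}
\end{equation}
for some $C<14$ and that, for any $p \geq 2$,
\begin{equation}
\label{eq:Bp}
W_p(\nu_n,\gamma) \leq C_p\frac{d^{1/4}\|M\|_{HS}^{1/2} + \EE[\|X_1\|^{p+2}]^{1/p}}{\sqrt n},
\end{equation}
whenever the moments involved are finite. Recently, Fang, Su, Wang and Wang \cite{FSWW} replaced $d^{1/4}\|M\|_{HS}^{1/2}$ by the smaller quantity $\EE[\|X_1\|^4]^{1/2}$ and treated general covariance matrices. Theirs is the shortest earlier proof of (\ref{eq:B2}) and (\ref{eq:Bp}) that we know of.

Both proofs follow the approach of Ledoux, Nourdin and Peccati \cite{LNP}, in which $W_p(\nu,\gamma)$ is controlled by the score function of $\nu$ after Gaussian smoothing. Let $S$ have law $\nu$ and let $(B_t)_{t \geq 0}$ be an independent standard Brownian motion in $\RR^d$. Up to a change of time and scale, this score function is
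\begin{equation}
\label{eq:rho}
\rho_t = \EE[S - B_t \mid Y_t], \qquad \text{where } Y_t = tS + B_t.
\end{equation}
Most of the work lies in estimating $\rho_t$, which is done with an exchangeable pair $(S,S')$ in the sense of Stein \cite{Stein}. Let $D = (S-S')/2$ and let
\[
\Lambda = e^{-2t\|D\|^2 - 2D\cdot B_t}
\]
be the likelihood ratio of $S'$ against $S$ for the observation $Y_t$. In this notation, the identity behind Section~4.2 of \cite{Bonis} reads
\begin{equation}
\label{eq:arith}
\EE\Big[D\,\frac{1+\Lambda}{2} \,\Big|\, Y_t\Big] = 0.
\end{equation}
The moments of $\Lambda$ grow exponentially with $t\|D\|^2$, so $D$ has to be truncated at a level depending on $t$. One then expands $\Lambda$ in Hermite polynomials, applies hypercontractivity, estimates a sum of random tensors of each order as well as the truncation errors, and sums the resulting series. This scheme is common to \cite{Bonis,FK,Bonis2,FSWW}.

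Our observation is that (\ref{eq:arith}) remains true when the arithmetic mean of $1$ and $\Lambda$ is replaced by their harmonic mean, which is bounded:
\begin{equation}
\label{eq:harm}
\EE\Big[D\,\frac{2\Lambda}{1+\Lambda} \,\Big|\, Y_t\Big] = 0, \qquad \frac{2\Lambda}{1+\Lambda} = 1 - \tanh(t\|D\|^2 + D\cdot B_t).
\end{equation}
The whole scheme above then reduces to one decomposition into mean and fluctuation, together with the inequality $|\tanh z| \leq \min(1,|z|)$. In this way we prove the following statement.

\begin{theorem}
\label{thm:main}
Let $n,d \geq 1$. If $\EE[\|X_1\|^4]<\infty$, then
\[
W_2(\nu_n,\gamma) \leq \frac{\sqrt{22}\;\EE[\|X_1\|^4]^{1/2}}{\sqrt n}.
\]
If $p \geq 2$ and $\EE[\|X_1\|^{p+2}]<\infty$, then, with $C_p$ depending only on $p$,
\[
W_p(\nu_n,\gamma) \leq C_p\frac{\EE[\|X_1\|^4]^{1/2} + \EE[\|X_1\|^{p+2}]^{1/p}}{\sqrt n}.
\]
In particular, \textup{(\ref{eq:B2})} holds with $C = \sqrt{22} < 5$, and \textup{(\ref{eq:Bp})} holds.
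\end{theorem}

Apart from the numerical constant, these bounds are those of \cite{FSWW}; our contribution is the proof. Two of its ingredients also come from \cite{FSWW}. The first is the transport inequality of Proposition~\ref{pro:transport}, of which we give a direct and complete proof. The second is the use of Bessel's inequality to avoid a dimensional factor, which here becomes a single application of the Cauchy--Schwarz inequality. The hyperbolic tangent in (\ref{eq:harm}) is the classical posterior mean of a random sign observed in Gaussian noise, see e.g.\ \cite{GSV}, and $\Lambda/(1+\Lambda)$ is Barker's acceptance probability \cite{Barker}. We have not seen either used for the present purpose. Beyond elementary probability and stochastic calculus, we only rely on L\'evy's characterization of Brownian motion and, for $p>2$, on Rosenthal's inequality.

Section~\ref{sec:notations} fixes the notation and states these two results. The transport inequality is proved in Section~\ref{sec:transport} and identity (\ref{eq:harm}) in Section~\ref{sec:pair}. In Section~\ref{sec:CLT} we combine them to treat summands which need not be identically distributed, and we deduce Theorem~\ref{thm:main}. A one-dimensional computation is left to Section~\ref{sec:technical}.

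\section{Notations and definitions}
\label{sec:notations}

Throughout, $p \geq 2$ and $C_p$ denotes a constant depending only on $p$, which may change from line to line. For a random variable or vector $X$, we write $\|X\|_p = \EE[\|X\|^p]^{1/p}$. The Hilbert--Schmidt norm is denoted by $\|\cdot\|_{HS}$. The Brownian motion $(B_t)_{t\geq0}$ is independent of $S$, of $S'$ and of all the summands and their copies, and $Y_t$ and $\rho_t$ are given by (\ref{eq:rho}). Let $\mu$ be the measure
\[
d\mu(t) = \frac{2\,dt}{(1+t)^3}
\]
on $(0,\infty)$. It is a probability measure with mean $1$.

L\'evy's theorem (Theorem~IV.3.6 of \cite{RY}) states that a continuous martingale in $\RR^d$, starting from $0$ and with quadratic covariation $tI_d$, is a standard Brownian motion. Rosenthal's inequality (Theorem~5.2 of \cite{Pinelis}) states that independent random vectors $\eta_1,\dots,\eta_n$ of $\RR^d$ with finite moments of order $p$ satisfy
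\begin{equation}
\label{eq:rosenthal}
\Big\|\sum_{i=1}^n (\eta_i - \EE[\eta_i])\Big\|_p^p \leq C_p\Big(\sum_{i=1}^n \EE[\|\eta_i\|^2]\Big)^{p/2} + C_p\sum_{i=1}^n \EE[\|\eta_i\|^p].
\end{equation}
It is usually written for centered vectors; centering costs at most a factor $2^p$.

\section{Bounds for the Wasserstein distance of order $p$}
\label{sec:transport}

Up to a change of time and the value of the constant, the next inequality is Proposition~3.2 of \cite{FSWW}; see also Section~2 of \cite{EMZ} for $p=2$. The process $(Y_t)_{t \geq 0}$ is that of Eldan's stochastic localization, a time change of the F\"ollmer process \cite{KP}, and the martingale property used below is that of the F\"ollmer drift \cite{Lehec}.

\begin{proposition}
\label{pro:transport}
If the law $\nu$ of $S$ has a finite moment of order $p$, then
\[
W_p(\nu,\gamma)^2 \leq \frac{p(p-1)}{2}\int_0^\infty \|\rho_t\|_p^2 \, d\mu(t).
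\]
\end{proposition}

\begin{proof}
Let $\FF_t = \sigma(Y_s, s \leq t)$ and $m_t = \EE[S \mid \FF_t]$. The bridge $Y_s - \frac st Y_t = B_s - \frac st B_t$, $s \leq t$, is independent of $(S,B_t)$. Hence $m_t = \EE[S \mid Y_t]$, which by Bayes' formula is a continuous function of $(t,Y_t)$ for $t>0$, and
\[
\rho_t = \EE[S-B_t \mid \FF_t] = (1+t)m_t - Y_t.
\]
For $s<t$, the increment $B_t-B_s$ is independent of $\FF_s$, so $(\rho_t)$ is an $(\FF_t)$-martingale. For the same reason, so is the continuous adapted process
\[
\tilde B_t = Y_t - \int_0^t m_s\,ds = B_t + \int_0^t (S-m_s)\,ds.
\]
Since $\tilde B$ has the same quadratic covariation as $B$, it is a Brownian motion by L\'evy's theorem. The product rule gives
\[
\frac{Y_r}{1+r} = \int_0^r \frac{d\tilde B_t}{1+t} + Q_r, \qquad \text{where } Q_r = \int_0^r \frac{\rho_t}{(1+t)^2}\,dt.
\]
As $r \to \infty$, the left-hand side tends to $S$ and the Wiener integral tends to a random vector with law $\gamma$. Moreover $\|\rho_t\|_p \leq \|S\|_p + \sqrt t\,\|B_1\|_p$, so $Q_r$ converges in $L^p$. Therefore
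\[
W_p(\nu,\gamma) \leq K := \sup_{r > 0}\|Q_r\|_p < \infty.
\]

We bound $K$ as in the usual proof of Burkholder's inequality. The function $\Phi(x) = \|x\|^p$ is of class $\mathcal C^2$, it vanishes at $0$ together with its gradient, and its Hessian has operator norm at most $p(p-1)\|x\|^{p-2}$. Applying the chain rule twice,
\[
\Phi(Q_r) = \int_0^r\int_s^r \frac{\rho_t\cdot\nabla^2\Phi(Q_s)\rho_s}{(1+t)^2(1+s)^2}\,dt\,ds.
\]
By H\"older's inequality we may take expectations under the integrals, and the martingale property then allows us to replace $\rho_t$ by $\rho_s$. Integrating in $t$ and using H\"older's inequality again,
\[
\|Q_r\|_p^p \leq p(p-1)K^{p-2}\int_0^\infty \frac{\|\rho_s\|_p^2}{(1+s)^3}\,ds.
\]
It remains to take the supremum over $r$ and, unless $K=0$, to divide by $K^{p-2}$.
\end{proof}

\section{Exchangeable pairs and the score function}
\label{sec:pair}

We now establish (\ref{eq:harm}). It expresses the following fact: given the unordered pair $\{S,S'\}$, the only unknown is the sign of $D$, and the posterior mean of a sign is a hyperbolic tangent.

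\begin{lemma}
\label{lem:tanh}
Let $S,S'$ be integrable random vectors such that $(S,S')$ and $(S',S)$ have the same law, and let $D = (S-S')/2$. For any $t>0$,
\[
\EE[D \mid Y_t] = \EE[DT \mid Y_t], \qquad \text{where } T = \tanh(t\|D\|^2 + D\cdot B_t).
\]
\end{lemma}

\begin{proof}
Let $A = (S+S')/2$ and $G = tD+B_t$, so that $Y_t = tA+G$ and $T = \tanh(D\cdot G)$. Given $(S,S')$, the vector $G$ has density $y \mapsto e^{D\cdot y - t\|D\|^2/2}$ with respect to the law $\gamma_t$ of $B_t$. Since $(1-\tanh z)e^z = 1/\cosh z$, we have, for any bounded measurable function $\phi$,
\[
\EE[D(1-T)\phi(Y_t)] = \int_{\RR^d}\EE\bigg[\frac{D\,e^{-t\|D\|^2/2}}{\cosh(D\cdot y)}\,\phi(tA+y)\bigg]d\gamma_t(y).
\]
Exchanging $S$ and $S'$ fixes $A$ and turns $D$ into $-D$, so the inner expectation is zero.
\end{proof}

\section{Central Limit Theorem for the $W_p$ distances}
\label{sec:CLT}

Let $\xi_1,\dots,\xi_n$ be independent centered random vectors of $\RR^d$ with finite moments of order $p$, such that $\sum_{i=1}^n\EE[\xi_i\xi_i^T] = I_d$. Let $\nu$ be the law of $S = \sum_{i=1}^n\xi_i$. Take an independent copy $(\xi_1',\dots,\xi_n')$ of these vectors and set
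\[
D_i = \frac{\xi_i-\xi_i'}{2}, \qquad L_q = \sum_{i=1}^n\EE\big[\|D_i\|^q\min(1,\|D_i\|^2)\big].
\]
The vectors $D_i$ are independent and symmetric, and
\begin{equation}
\label{eq:cov}
2\sum_{i=1}^n\EE[D_iD_i^T] = I_d.
\end{equation}

\begin{theorem}
\label{thm:general}
With this notation,
\[
W_2(\nu,\gamma)^2 \leq 22L_2 \qquad\text{and}\qquad W_p(\nu,\gamma) \leq C_p\big(L_2^{1/2} + L_p^{1/p}\big).
\]
\end{theorem}

Fix $t>0$, and let $b_i = t\|D_i\|^2$ and $T_i = \tanh(b_i + D_i\cdot B_t)$. Since $\xi_i'$ is centered and independent of $Y_t$, Lemma~\ref{lem:tanh} applied with $S' = S-\xi_i+\xi_i'$ gives
\[
\EE[\xi_i \mid Y_t] = 2\EE[D_i \mid Y_t] = 2\EE[D_iT_i \mid Y_t].
\]
Write $\EE_\xi$ for the conditional expectation given $B_t$. Summing over $i$, we get $\rho_t = \EE[U_t+V_t \mid Y_t]$, where
\[
U_t = 2\sum_{i=1}^n\big(D_iT_i - \EE_\xi[D_iT_i]\big), \qquad V_t = 2\sum_{i=1}^n\EE_\xi[D_iT_i] - B_t.
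\]
By Jensen's inequality,
\begin{equation}
\label{eq:split}
\|\rho_t\|_p \leq \|U_t+V_t\|_p.
\end{equation}
Given $D_i$, the variable $D_i\cdot B_t$ has the law of $\sqrt{b_i}N$, where $N$ is a real standard normal variable. We will thus bound $U_t$ and $V_t$ in terms of two functions of $b \geq 0$,
\[
f_p(b) = \big\|\tanh(b+\sqrt bN)\big\|_p, \qquad g_p(b) = \bigg\|\int_b^{b+\sqrt bN}\tanh^2(z)\,dz\bigg\|_p.
\]
All we need about them is the following lemma, which is proved in Section~\ref{sec:technical}.

\begin{lemma}
\label{lem:scalar}
There are constants $\alpha_p,\beta_p$, with $\alpha_2=2$ and $\beta_2=7$, such that, for any $x \geq 0$,
\[
\int_0^\infty f_p(tx)^2\,d\mu(t) \leq \alpha_p\min(1,x), \qquad \int_0^\infty g_p(tx)^2\,d\mu(t) \leq \beta_p\,x\min(1,x).
\]
\end{lemma}

\subsection{Bounding $U_t$}

Given $B_t$, the vectors $D_iT_i$ are independent. For $p=2$, this yields
\begin{equation}
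\label{eq:U2}
\|U_t\|_2^2 \leq 4\sum_{i=1}^n\EE[\|D_i\|^2f_2(b_i)^2].
\end{equation}
For general $p$, we apply (\ref{eq:rosenthal}) conditionally on $B_t$ and use $|T_i|^p \leq T_i^2$ to obtain
\[
\EE_\xi[\|U_t\|^p] \leq C_p\Big(\sum_{i=1}^n\EE_\xi[\|D_i\|^2T_i^2]\Big)^{p/2} + C_p\sum_{i=1}^n\EE_\xi[\|D_i\|^pT_i^2].
\]
We integrate with respect to $B_t$, using Minkowski's integral inequality in $L^{p/2}$ for the first term, and find
\begin{equation}
\label{eq:Up}
\|U_t\|_p^2 \leq C_p\sum_{i=1}^n\EE[\|D_i\|^2f_p(b_i)^2] + C_p\Big(\sum_{i=1}^n\EE[\|D_i\|^pf_2(b_i)^2]\Big)^{2/p}.
\end{equation}

\subsection{Bounding $V_t$}

By (\ref{eq:cov}), $B_t = 2\sum_{i=1}^n\EE_\xi[D_i(D_i\cdot B_t)]$. By symmetry of $D_i$, $\EE[D_i\tanh b_i]=0$. Hence $V_t = -2\sum_{i=1}^n\EE_\xi[D_iR_i]$, where
\[
R_i = D_i\cdot B_t - T_i + \tanh b_i = \int_{b_i}^{b_i+D_i\cdot B_t}\tanh^2(z)\,dz.
\]
For any unit vector $\theta$, the Cauchy--Schwarz inequality and (\ref{eq:cov}) give
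\[
(\theta\cdot V_t)^2 \leq 4\sum_{i=1}^n\EE[(\theta\cdot D_i)^2]\;\sum_{i=1}^n\EE_\xi[R_i^2] = 2\sum_{i=1}^n\EE_\xi[R_i^2].
\]
The right-hand side therefore bounds $\|V_t\|^2$, and Minkowski's integral inequality in $L^{p/2}$ yields
\begin{equation}
\label{eq:V}
\|V_t\|_p^2 \leq 2\sum_{i=1}^n\EE[g_p(b_i)^2].
\end{equation}

\subsection{Integration with respect to $t$}

We integrate these bounds against $\mu$, applying Lemma~\ref{lem:scalar} with $x = \|D_i\|^2$. Since $\EE_\xi[U_t]=0$ and $V_t$ is a function of $B_t$, the vectors $U_t$ and $V_t$ are orthogonal in $L^2$. Proposition~\ref{pro:transport}, (\ref{eq:split}), (\ref{eq:U2}) and (\ref{eq:V}) thus give
\[
W_2(\nu,\gamma)^2 \leq \int_0^\infty\big(\|U_t\|_2^2+\|V_t\|_2^2\big)\,d\mu(t) \leq (4\alpha_2+2\beta_2)L_2 = 22L_2.
\]
For general $p$, we use (\ref{eq:Up}) in place of (\ref{eq:U2}), and Jensen's inequality to move the integral inside the power $2/p$:
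\[
W_p(\nu,\gamma)^2 \leq C_p\int_0^\infty\big(\|U_t\|_p^2+\|V_t\|_p^2\big)\,d\mu(t) \leq C_p\big(L_2+L_p^{2/p}\big).
\]
This proves Theorem~\ref{thm:general}. \qed

\subsection{The identically distributed case}

For $q \geq 2$ and $m\in[0,2]$, the inequality $\min(1,\|D_i\|^2) \leq \|D_i\|^m$ and the convexity of $\|\cdot\|^{q+m}$ give
\begin{equation}
\label{eq:moments}
L_q \leq \sum_{i=1}^n\EE[\|\xi_i\|^{q+m}].
\end{equation}
Taking $\xi_i = X_i/\sqrt n$ and $m=2$, we get $L_q^{1/q} \leq n^{-1/2}\EE[\|X_1\|^{q+2}]^{1/q}$. Theorem~\ref{thm:general} then yields the two bounds of Theorem~\ref{thm:main}. They imply (\ref{eq:B2}) and (\ref{eq:Bp}) because
\[
\EE[\|X_1\|^4] = \operatorname{tr}M \leq \sqrt d\,\|M\|_{HS}.
\]
This completes the proof of Theorem~\ref{thm:main}. \qed

Taking $m<2$ in (\ref{eq:moments}) also recovers the intermediate rates obtained under weaker moment assumptions in Sections~5 and~6 of \cite{Bonis}, without their logarithmic terms.

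\section{Technical results}
\label{sec:technical}

\begin{proof}[Proof of Lemma~\ref{lem:scalar}]
We use only that $|\tanh z| \leq \min(1,|z|)$ and that $\mu$ is a probability measure with mean $1$ and density at most $2t^{-3}$.

Let $\alpha_p = \max_{0\leq c\leq1}\|c+N\|_p^2$, so that $\alpha_p \geq 1$ and $\alpha_2=2$. We always have $f_p(b) \leq 1$, and $f_p(b)^2 \leq b\,\|\sqrt b+N\|_p^2 \leq \alpha_pb$ when $b \leq 1$. Hence $f_p(b)^2 \leq \min(1,\alpha_pb)$ for all $b \geq 0$, and the first integral is at most $\min(1,\alpha_px) \leq \alpha_p\min(1,x)$.

Next, bounding $\tanh^2(z)$ by $1$ and by $z^2$ gives respectively
\[
g_p(b)^2 \leq b\,\|N\|_p^2 \qquad\text{and}\qquad g_p(b)^2 \leq b^3h_p(b),
\]
where $h_p(b) = \|N^3/3+\sqrt bN^2+bN\|_p^2$. Let
\[
\beta_p = 2\int_0^{1/2}h_p(b)\,db + 4\|N\|_p^2.
\]
By the first bound on $g_p$, the second integral of the lemma is at most $x\|N\|_p^2 \leq \beta_px$. On the other hand, for $x>0$, the change of variables $b=tx$ shows that it is at most
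\[
2x^2\int_0^\infty\frac{g_p(b)^2}{b^3}\,db \leq 2x^2\bigg(\int_0^{1/2}h_p(b)\,db + \|N\|_p^2\int_{1/2}^\infty\frac{db}{b^2}\bigg) = \beta_px^2.
\]
Finally, $h_2(b) = \frac53+5b+b^2$ has integral $\frac32$ over $[0,\frac12]$, so $\beta_2=7$.
\end{proof}

\end{document}
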